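\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\da}{\delta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\df}[1]{\textbf{\textit{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{How near is near?\\ Sharp bounds for approximate expected utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Echenique showed that a preference over lotteries on $n$ prizes that reduces compound lotteries up to an error $\ep$ has a utility within $(n-1)\ep$ of an expected utility. We determine the optimal multiple of $\ep$ up to an additive constant: it is $\frac12\log_2 n+\frac12\log_2\log_2 n$. The first term goes back to Brudnyi and Kalton. The second is new, both as an upper and as a lower bound. If the preference respects stochastic dominance, the optimal bound is the same with $\min\{n,1/\ep\}$ in place of $n$, so the guarantee is uniform in the number of prizes. For the approximate independence axiom, we lower the bound $n^2\ep$ of Chambers and Echenique to $2\ep/(1+\ep^2)$, which is exact for their pair of utilities, and we answer their question about a converse in the negative.
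\end{abstract}

\section{Introduction}

We ask how far a preference can be from expected utility when each of its violations of the von Neumann--Morgenstern axioms is small. The question was formulated by \citet{CE}. They measure the utility $u(p)$ of a lottery by the probability of the best prize, against the worst, that the agent finds equivalent to $p$. Their axiom of $\ep$-reduction says that the utility of a mixture of two lotteries is within $\ep$ of the mixture of their utilities. Their Theorem~1 concludes that, with $n$ prizes, $u$ is within $(n-1)\ep$ of an expected utility function.

The value of such a result depends on the rate at which ``almost'' is converted into ``near.'' Our main result is that the optimal rate is
\[
K(n)=\tfrac12\log_2 n+\tfrac12\log_2\log_2 n,
\]
up to an additive constant. The upper bound needs the axiom only for fifty-fifty mixtures. The lower bound holds under the full axiom and, when $\ep\le 1/n$, for every normalized representation of the preference. We also find the cost of asking the expected utility function to be accurate on sure prizes.

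The rate $K(n)$ is unbounded, so for a fixed $\ep$ the guarantee disappears as prizes are added. Our second result shows that first-order stochastic dominance prevents this. Under dominance, the worst-case distance to expected utility is
\[
\ep\,K(\min\{n,1/\ep\})+O(\ep),
\]
uniformly in $n$ and $\ep$.

Finally, Theorem~2 of \citet{CE} derives a bound of $n^2\ep$ from an approximate independence axiom, and they ask whether it has a converse. We show that their two utilities are in fact within $2\ep/(1+\ep^2)$ of each other, that this number cannot be lowered, and that there is no converse.

\paragraph{Related literature.}
The closest mathematical work concerns approximately convex and approximately affine functions, starting with \citet{HU}. Bounds that are logarithmic in the dimension are due to \citet{Cholewa}; see also \citet{Laczkovich}. For approximately convex functions, the exact constants were found by \citet{DHR99,DHR02}. These results already improve $(n-1)\ep$ to $(\log_2 n+O(1))\ep$, and we claim no credit for that step.

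The best earlier estimate that we know of is in \citet{BK}. They study the largest distance $J_n$ from the affine functions of a continuous function on the simplex with $n$ vertices whose error at midpoints is at most one. In this normalization they prove that
\[
\tfrac12\log_2 n\le J_n\le\left(\tfrac12+o(1)\right)\log_2 n.
\]
Their lower bound comes from Shannon entropy, and their upper bound from the theory of Banach lattices. We sharpen both sides, by elementary arguments, to $J_n=K(n)+O(1)$. In particular, entropy misses the worst case by an unbounded amount.

Several of our tools are borrowed. Lemma~\ref{lem:code} is the entropy bound of \citet{KY} in the setting of \citet{DHR99}. Lemma~\ref{lem:sample} uses a doubling argument of the kind found in \citet{Kalton}. Lemma~\ref{lem:dual} is a variant of Proposition~3.2 of \citet{BK}. Our main example combines minima over codes, as in \citet{DHR02}, with differences of concave functions, as in \citet{BK}. Its extra logarithm is akin to the overhead in one-shot channel simulation (\citealp{BG}; \citealp{LEG}). The analysis of independence draws on betweenness \citep{Dekel} and weighted utility \citep{Chew}.

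In economics, \citet{EIS} measure the distance between a finite dataset and expected utility. Here, as in \citet{CE}, the primitive is an entire preference relation.

\section{Motivation}

Consider an agent who is indifferent among $m$ prizes but enjoys suspense, and so adds $\ep$ times the entropy of a lottery to its value. Mixing two lotteries raises entropy above its average by at most one bit, so no single mixture reveals an error larger than $\ep$. Yet the bonus is $0$ on sure prizes and $\ep\log_2 m$ on the uniform lottery. An expected utility function that is correct on sure prizes is therefore off by $\ep\log_2 m$. One that splits the difference is off by half as much.

There are other ways to obtain the same gap. Arrange the prizes in a table, and let the bonus be $\ep$ times the entropy of the row minus the entropy of the column. The uniform lottery can be run by drawing a row and then a prize in it, or by drawing a column and then a prize in it. An expected utility function gives the rows and the columns the same average value. Our agent's averages differ by
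\[
\ep\log_2(\text{number of rows})+\ep\log_2(\text{number of columns})=\ep\log_2 m.
\]

The shape of the table does not matter, and there are about $L=\log_2 m$ essentially different shapes. Our worst case uses $L$ tables, one of each shape, and replaces entropy by a cost of covering the rows, or the columns, of all the tables at once. This adds $\log_2L$ to the logarithm of the number of prizes, but it adds about $2\ep\log_2L$ to the gap. Theorem~\ref{thm:main} says that nothing more can be gained.

\section{Model and results}

\subsection{Basic definitions and notation}

There are $n\ge2$ prizes ($n=d+1$ in the notation of \citealp{CE}). The set of \df{lotteries} is $\Delta=\{p\in\R^n_+:\sum_ip_i=1\}$, and $e_i$ is the lottery that gives prize $i$ for sure. We write $\norm{x}=\sum_i|x_i|$ for vectors and $\norm{f}_\infty=\sup_\Delta|f|$ for functions. The symbol $\log$ denotes the logarithm to base $2$, and $H(p)=\sum_ip_i\log(1/p_i)$ is the entropy of $p$.

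A function $f:\Delta\to\R$ is \df{$\ep$-affine} if
\[
|f(\la p+(1-\la)q)-\la f(p)-(1-\la)f(q)|\le\ep
\]
for all $p,q\in\Delta$ and $\la\in[0,1]$. It is \df{$\ep$-Jensen} if this holds for $\la=1/2$. For $t\ge2$ and $\tau\in[0,\infty]$, let
\[
K(t)=\tfrac12\log(t\log t),\qquad B(t,\tau)=\max\{K(t),\ \log t-\tau\}.
\]

\subsection{Expected utility theory}

Let $\pi_\al=\al e_n+(1-\al)e_1$. The first three axioms of \citet{CE} on a binary relation $\succeq$ on $\Delta$ are as follows.
\begin{enumerate}
\item Continuous weak order: $\succeq$ is complete and transitive, with closed upper and lower contour sets.
\item Extremality: $e_n\succeq p\succeq e_1$ for all $p$.
\item Monotonicity: $\pi_\al\succ\pi_{\al'}$ whenever $\al>\al'$.
\end{enumerate}
Under these axioms, $p\sim\pi_{u(p)}$ defines a continuous representation $u:\Delta\to[0,1]$, which we call the \df{calibrated utility}. More generally, a representation $v$ is \df{normalized} if $v(e_1)=0$ and $v(e_n)=1$. The fourth axiom can now be stated briefly.
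\begin{enumerate}
\setcounter{enumi}{3}
\item $\ep$-Reduction of compound lotteries: $u$ is $\ep$-affine.
\end{enumerate}
The original axiom has a strict inequality. Our upper bounds apply to it a fortiori, and our examples satisfy it if they are built with a slightly smaller $\ep$.

Chambers and Echenique compare $u$ with $\ell_0(p)=\sum_ip_iu(e_i)$. For this function the known estimates (see Lemma~\ref{lem:code}) give
\begin{equation}\label{eq:known}
|u(p)-\ell_0(p)|\le(H(p)+2)\ep\le(\log n+2)\ep.
\end{equation}
We allow some error on sure prizes. An affine function $\ell$ is \df{$\tau$-anchored} to $v$ if $|v(e_i)-\ell(e_i)|\le\tau\ep$ for every $i$. The case $\tau=0$ is the requirement in their theorem, and $\tau=\infty$ imposes no restriction.

\begin{theorem}\label{thm:main}
Suppose that $\succeq$ satisfies Axioms 1--3 and that $u$ is $\ep$-Jensen, as it is under Axiom~4. For every $\tau\in[0,\infty]$ there is an affine function $\ell$ such that
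\begin{enumerate}
\item $\ell(\Delta)=u(\Delta)=[0,1]$;
\item $\ell$ is $\tau$-anchored to $u$;
\item $\norm{u-\ell}_\infty\le(B(n,\tau)+25)\ep$.
\end{enumerate}
In particular, $u$ is within $\left(\frac12\log n+\frac12\log\log n+25\right)\ep$ of an expected utility function with range $[0,1]$.
\end{theorem}

All proofs are in Section~\ref{sec:proofs}.

Now think of the prizes as increasing amounts of money. A lottery $p$ \df{dominates} $q$ if $\sum_{i\ge k}p_i\ge\sum_{i\ge k}q_i$ for all $k$. The preference satisfies \df{dominance} if $p\succeq q$ whenever $p$ dominates $q$.

\begin{theorem}\label{thm:dom}
In the setting of Theorem~\ref{thm:main}, suppose that $\succeq$ satisfies dominance and that $\ep\le1/2$. Let $N=\min\{n,1/\ep\}$. Then there is an affine $\ell$ with properties 1 and 2 such that $\ell(e_1)\le\dots\le\ell(e_n)$ and
\[
\norm{u-\ell}_\infty\le(B(N,\tau)+28)\ep.
\]
\end{theorem}

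Thus the distance to expected utility vanishes with $\ep$, however many prizes there are. The next result shows that only the additive constants in these theorems can be improved.

\begin{theorem}\label{thm:lower}
Let $0<\ep\le1/2$, $N=\min\{n,1/\ep\}$ and $\tau\in[0,\infty]$. For each of the following statements there is a preference that satisfies Axioms 1--4 and makes the statement true.
\begin{enumerate}
\item Dominance holds, and $\norm{v-\ell}_\infty\ge(K(N)-14)\ep$ for every normalized representation $v$ and every affine $\ell$.
\item $\norm{u-\ell}_\infty\ge\min\{1/2,\ (K(n)-12)\ep\}$ for every affine $\ell$.
\item Dominance holds, and $\norm{u-\ell}_\infty\ge(\log N-\tau-9)\ep$ for every affine $\ell$ that is $\tau$-anchored to $u$.
\item If $\ep\le1/n$, then $\norm{v-\ell}_\infty\ge(\log n-\tau-5)\ep$ for every normalized representation $v$ and every affine $\ell$ that is $\tau$-anchored to $v$.
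\end{enumerate}
\end{theorem}

By parts 1 and 4, Theorem~\ref{thm:main} is sharp for every $\tau$ when $\ep\le1/n$, even if one may choose the representation. By parts 1 and 3, Theorem~\ref{thm:dom} is sharp for all $n$, $\ep$ and $\tau$. Since $u$ is always within $1/2$ of a constant, part 2 shows that without dominance the worst-case distance from $u$ to the affine functions is $\min\{1/2,K(n)\ep\}+O(\ep)$, uniformly in $n$ and $\ep$. So dominance cannot be dropped from Theorem~\ref{thm:dom}.

The proofs also give the following statement about functions.

\begin{corollary}\label{cor:whitney}
Let $J_n$ be the supremum, over continuous $1$-Jensen functions on $\Delta$, of the uniform distance to the affine functions. Then
\[
K(n)-12\le J_n\le K(n)+20.
\]
The same bounds hold with $1$-affine in place of $1$-Jensen.
\end{corollary}

The Whitney constant of the $d$-dimensional simplex in \citet{BK} is $w_2(S^d)=J_{d+1}/2$. Hence $w_2(S^d)=\frac14\log d+\frac14\log\log d+O(1)$.

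\subsection{Approximate independence}

\citet{CE} also consider the following axiom.

\medskip\noindent
$\ep$-Independence: for all $p\sim q$, $r\in\Delta$ and $\al\in[0,1]$, some $\al'\in[0,1]$ with $|\al-\al'|<\ep$ satisfies $\al p+(1-\al)r\sim\al'q+(1-\al')r$.

\begin{theorem}\label{thm:ind}
Let $0<\ep<1$.
\begin{enumerate}
\item Let $\succeq$ be a continuous weak order, other than total indifference, that satisfies $\ep$-independence. Then Axioms 2 and 3 hold after relabeling the prizes, and
\[
\norm{u-\ell_0}_\infty<\frac{2\ep}{1+\ep^2}.
\]
\item If $n\ge4$, no smaller bound is valid.
\item If $n\ge3$, there are preferences that satisfy Axioms 1--3, have $\norm{u-\ell_0}_\infty$ arbitrarily small, and violate $\ep'$-independence for every $\ep'>0$.
\end{enumerate}
\end{theorem}

The reason is that the case $r=q$ of the axiom has no slack: it forces indifference sets to be convex. This stops errors from accumulating across prizes. It is also a property that an arbitrarily small perturbation can destroy.

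\section{Conclusion}

Under approximate reduction of compound lotteries, the worst-case distance to expected utility is now known to within a fixed multiple of $\ep$, with or without dominance. Under approximate independence, the worst-case distance between $u$ and $\ell_0$ is known exactly.

We have not determined the bounded term in Corollary~\ref{cor:whitney}. Our additive constants are not optimized, and for moderate $n$ the bound \eqref{eq:known} is numerically smaller than that of Theorem~\ref{thm:main}. We also leave open how far the constant in Theorem~\ref{thm:ind} falls if one may use a representation other than the calibrated one.

\section{Proofs}\label{sec:proofs}

All random vectors below take finitely many values. Given $f:\Delta\to\R$, its \df{homogeneous extension} to $\R^n_+$ is $F(x)=\norm{x}f(x/\norm{x})$, with $F(0)=0$. For a set $A$ of prizes, $x_A$ is the vector that agrees with $x$ on $A$ and is zero elsewhere.

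\subsection{Proof of Theorem~\ref{thm:main}}

In the first three lemmas, $f$ is continuous and $1$-Jensen, and $F$ is its homogeneous extension.

\begin{lemma}\label{lem:code}
If $x=x^1+\dots+x^k$ with $x^j\in\R^n_+$, then
\[
\Big|F(x)-\sum_jF(x^j)\Big|\le\sum_j\norm{x^j}\Big(\log\frac{\norm{x}}{\norm{x^j}}+2\Big)\le(\log k+2)\norm{x}.
\]
When $k=2$, the left side is at most $2\norm{x}$.
\end{lemma}

\begin{proof}
Assume that $\norm{x}=1$, and write $x^j=\la_jp^j$ with $p^j\in\Delta$ and $\la_j>0$. Suppose first that $\la_j=2^{-h_j}$ for integers $h_j$. Then the left side is at most $\sum_jh_j2^{-h_j}$, by induction on $k$. Indeed, if $k\ge2$, the smallest weight $2^{-h}$ occurs at least twice. Merging two such terms changes $\sum_jF(x^j)$ by at most $2^{1-h}$, and lowers $\sum_jh_j2^{-h_j}$ by exactly $2^{1-h}$.

If the $\la_j$ are dyadic rationals, split each $x^j$ into multiples of $p^j$ according to the binary expansion $\la_j=\sum_{h\in S}2^{-h}$. With $h_0=\min S$, we have $h_0\le\log(1/\la_j)+1$ and
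\[
\sum_{h\in S}(h-h_0-1)2^{-h}\le-2^{-h_0}+\sum_{i\ge2}(i-1)2^{-h_0-i}=0.
\]
Thus $\sum_{h\in S}h2^{-h}\le\la_j(\log(1/\la_j)+2)$, which gives the first inequality. It extends to all weights by continuity. The second inequality is the usual bound on entropy.

For $k=2$, let $g(\la)=f(\la p^1+(1-\la)p^2)-\la f(p^1)-(1-\la)f(p^2)$. By symmetry, assume that $|g|$ is maximized at some $\la\le1/2$. Then $|g(\la)|\le|g(2\la)|/2+1$, so $\max|g|\le2$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $Y$ be a random vector in $\R^n_+$ with mean $y$, and let $\sigma=\sum_i(\E Y_i^2)^{1/2}$. For every integer $h\ge0$,
\[
|\E F(Y)-F(y)|\le(h+6)\norm{y}+14\cdot2^{-h/2}\sigma.
\]
\end{lemma}

\begin{proof}
For $z\in\R^n$ let $G(z)=F(z^+)-F(z^-)$. If $a,b\in\R^n_+$ and $z=a-b$, then $a=z^++\min(a,b)$ and $b=z^-+\min(a,b)$. So Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:G}
|G(a-b)-F(a)+F(b)|\le2\norm{a}+2\norm{b}.
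\end{equation}
For arbitrary $z,w\in\R^n$, take $a=z^++w^+$ and $b=z^-+w^-$, and apply Lemma~\ref{lem:code} to these two sums. We obtain
\begin{equation}\label{eq:quasi}
|G(z+w)-G(z)-G(w)|\le4(\norm{z}+\norm{w}).
\end{equation}

Let $Y^k$ be the average of $2^k$ independent copies of $Y$, and let $W^k=Y^k-y$. Computing variances coordinate by coordinate gives $\E\norm{W^k}\le2^{-k/2}\sigma$. Since $W^{k+1}$ is distributed as the average of two independent copies of $W^k$, and $G$ is positively homogeneous, \eqref{eq:quasi} implies
\[
|\E G(W^{k+1})-\E G(W^k)|\le4\cdot2^{-k/2}\sigma.
\]
Also $\E G(W^k)\to0$, because $|G(z)|\le\norm{f}_\infty\norm{z}$. Summing over $k\ge h$ gives $|\E G(W^h)|\le14\cdot2^{-h/2}\sigma$. By \eqref{eq:G},
\[
|\E F(Y^h)-F(y)|\le4\norm{y}+14\cdot2^{-h/2}\sigma.
\]
Finally, $|\E F(Y^h)-\E F(Y)|\le(h+2)\norm{y}$ by Lemma~\ref{lem:code}.
\end{proof}

The next lemma is the main step. We cut each of two random lotteries into a flat part, handled by sampling, and a peaked part, handled by splitting it into sure prizes. The cuts are chosen prize by prize so that the two flat parts have the same mean.

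\begin{lemma}\label{lem:key}
If $P$ and $Q$ are random lotteries with $\E P=\E Q$, then
\[
|\E f(P)-\E f(Q)|\le2K(n)+39.
\]
\end{lemma}

\begin{proof}
Let $r$ be the common mean. Coordinates with $r_i=0$ vanish almost surely, and we omit them from all sums. Put $L=\lceil\log n-\log\log n\rceil$. Then $1\le L\le\log n$: this is clear for $n\ge4$, and $L=1$ for $n=2,3$.

\emph{The cuts.} The continuous function
\[
\theta\mapsto\E\min\{P_i,\theta r_i\}-\E\min\{Q_i,2^Lr_i/\theta\}
\]
tends to $-r_i$ as $\theta\to0$ and to $r_i$ as $\theta\to\infty$. Let $\theta_i>0$ be a zero, and set
\[
P_i'=\min\{P_i,\theta_ir_i\},\quad Q_i'=\min\{Q_i,2^Lr_i/\theta_i\},\quad P''=P-P',\quad Q''=Q-Q'.
\]
Then $P'$ and $Q'$ have a common mean $y$, and $P''$ and $Q''$ have the common mean $z=r-y$. By Lemma~\ref{lem:code},
\begin{equation}\label{eq:split}
|\E f(P)-\E f(Q)|\le4+|\E F(P')-\E F(Q')|+|\E F(P'')-\E F(Q'')|.
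\end{equation}

\emph{The flat parts.} Since $y_i\le r_i\min\{1,\theta_i,2^L/\theta_i\}$, we have
\begin{align*}
\E(P_i')^2&\le\theta_ir_iy_i\le\min\{\theta_i,2^L\}\,r_i^2,\\
\E(Q_i')^2&\le(2^L/\theta_i)r_iy_i\le\min\{2^L/\theta_i,2^L\}\,r_i^2.
\end{align*}
Partition the prizes into sets $A_1,\dots,A_L$ so that, for $i\in A_s$, the point of $[1,2^L]$ nearest to $\theta_i$ lies in $[2^{s-1},2^s]$. For such $i$,
\[
\E(P_i')^2\le2^sr_i^2\quad\text{and}\quad\E(Q_i')^2\le2^{L+1-s}r_i^2.
\]
Apply Lemma~\ref{lem:sample} to $P'_{A_s}$ with $h=s+4$, and to $Q'_{A_s}$ with $h=L+5-s$. Both have mean $y_{A_s}$, so
\[
|\E F(P'_{A_s})-\E F(Q'_{A_s})|\le(L+21)\norm{y_{A_s}}+7\norm{r_{A_s}}.
\]
Sum over $s$, and apply Lemma~\ref{lem:code} to $P'=\sum_sP'_{A_s}$ and to $Q'=\sum_sQ'_{A_s}$. This gives
\begin{equation}\label{eq:flat}
|\E F(P')-\E F(Q')|\le(L+2\log L+25)\norm{y}+7\le(2K(n)+26)\norm{y}+7.
\end{equation}

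\emph{The peaked parts.} As $P$ is a probability vector, Gibbs' inequality gives
\[
\sum_iP_i''\log(\norm{P''}/P_i'')\le\sum_iP_i''\log(1/P_i).
\]
Moreover, $P_i>\theta_ir_i$ whenever $P_i''>0$. Lemma~\ref{lem:code}, applied to $P''=\sum_iP_i''e_i$, therefore yields
\[
\Big|\E F(P'')-\sum_iz_if(e_i)\Big|\le\sum_iz_i\Big(\log\frac1{\theta_ir_i}+2\Big).
\]
The same holds for $Q''$ with $2^L/\theta_i$ in place of $\theta_i$. When we add the two bounds, $\theta_i$ cancels:
\begin{equation}\label{eq:peak}
\begin{split}
|\E F(P'')-\E F(Q'')|&\le(2\log n-L+4)\norm{z}+2\sum_iz_i\log\frac1{nr_i}\\
&\le(2K(n)+4)\norm{z}+2.
\end{split}
\end{equation}
The last step uses $0\le z_i\le r_i$ and $t\log(1/t)\le1$, which bound each term of the sum by $1/n$. Since $\norm{y}+\norm{z}=1$, the lemma follows from \eqref{eq:split}--\eqref{eq:peak}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $f:\Delta\to\R$ be continuous, and let $C$ be either $\{0\}$ or the convex cone generated by the vectors $e_{i+1}-e_i$. Let $\da>0$, and suppose that $\E f(P)-\E f(Q)<2\da$ for all random lotteries with $\E Q-\E P\in C$. Then there is a linear function $\varphi$, nonnegative on $C$, with $\norm{f-\varphi}_\infty\le\da$.
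\end{lemma}

\begin{proof}
The convex hull $\Gamma$ of the graph of $f$ is compact. So $\Gamma-\Gamma+(C\times\{0\})$ is closed and convex, and by hypothesis it does not contain $(0,2\da)$. Strict separation gives $(\xi,\beta)$ with
\[
\xi\cdot(p-q+z)+\beta(f(p)-f(q))<2\da\beta\qquad(p,q\in\Delta,\ z\in C).
\]
Taking $p=q$ shows that $\beta>0$ and that $\xi\cdot z\le0$ on $C$. The function $f(p)+\xi\cdot p/\beta$ takes its values in some interval $[t-\da,t+\da]$. Let $\varphi(p)=t\sum_ip_i-\xi\cdot p/\beta$.
\end{proof}

\begin{lemma}\label{lem:clip}
Let the calibrated utility $u$ be $\ep$-Jensen. Suppose that $\norm{u-\varphi}_\infty\le\da$ for an affine $\varphi$, and that $\norm{u-\ell_0}_\infty\le\da+\tau\ep$. Then there is an affine $\ell$, $\tau$-anchored to $u$, with $\ell(\Delta)=[0,1]$ and $\norm{u-\ell}_\infty\le\da+5\ep$. If $u(e_i)$ and $\varphi(e_i)$ are nondecreasing in $i$, so is $\ell(e_i)$.
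\end{lemma}

\begin{proof}
Set $\ell(e_1)=0$ and $\ell(e_n)=1$. For $1<i<n$, let $\ell(e_i)$ be the point of
\[
[0,1]\cap[u(e_i)-\tau\ep,\ u(e_i)+\tau\ep]
\]
nearest to $\varphi(e_i)$. All the claims except the error bound are immediate.

Sort the prizes into at most seven groups. Two are $\{1\}$ and $\{n\}$. The remaining prizes are sorted according to whether $\varphi(e_i)$ was left unchanged, lowered to $1$, lowered to $u(e_i)+\tau\ep$, raised to $0$, or raised to $u(e_i)-\tau\ep$.

We claim that $|u-\ell|\le\da$ on lotteries supported in a single group. This is clear for the first three groups. On a lowered group we have $\ell\le\varphi\le u+\da$, and either $\ell=1\ge u$ or $\ell=\ell_0+\tau\ep\ge u-\da$. The raised groups are symmetric. Splitting an arbitrary lottery by groups and applying Lemma~\ref{lem:code} to $(u-\ell)/\ep$ gives $\norm{u-\ell}_\infty\le\da+(\log7+2)\ep$.
\end{proof}

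To prove the theorem, apply Lemma~\ref{lem:key} to $u/\ep$, and then Lemma~\ref{lem:dual} with $C=\{0\}$. We obtain an affine $\varphi$ with $\norm{u-\varphi}_\infty\le(K(n)+20)\ep$. By \eqref{eq:known}, Lemma~\ref{lem:clip} applies with $\da=(B(n,\tau)+20)\ep$. \qed

\subsection{Proof of Theorem~\ref{thm:dom}}

Let $P$ and $Q$ be random lotteries such that $\E Q$ dominates $\E P$. We claim that
\begin{equation}\label{eq:domclaim}
\E u(P)-\E u(Q)\le(2K(N)+45)\ep.
\end{equation}

Let $g_P:(0,1]\to\{1,\dots,n\}$ be the quantile function of $\E P$. It is nondecreasing and equals $i$ on an interval of length $\E P_i$. Define $g_Q$ in the same way, so that $g_P\le g_Q$.

Given a step function $g:(0,1]\to\{1,\dots,n\}$ and a realization of $P$, form a lottery $P^g$ as follows: draw $i$ from $P$, draw $t$ uniformly from $g_P^{-1}(i)$, and award $g(t)$. Define $Q^g$ likewise, using $g_Q$. Both $\E P^g$ and $\E Q^g$ equal the distribution of $g$ under Lebesgue measure. If $g\ge g_P$, then $P^g$ dominates $P$. If $g\le g_Q$, then $Q$ dominates $Q^g$.

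If $n\le1/\ep$, we obtain \eqref{eq:domclaim} by applying Lemma~\ref{lem:key} to $P$ and $Q^{g_P}$.

Otherwise let $M=\lfloor1/\ep\rfloor$, so that $2\le M\le N$ and $1/M\le2\ep$. Put $i_0=1$ and $i_k=g_P(k/M)$ for $1\le k\le M$. On the cell $((k-1)/M,k/M]$, let $g^+=i_k$ and $g^-=i_{k-1}$. Then $g^-\le g_P\le g^+$, so
\[
u(P)\le u(P^{g^+})\quad\text{and}\quad u(Q)\ge u(Q^{g^-}).
\]
Let $g^\circ$ equal $i_0$ on the last cell and $g^+$ elsewhere. Then $g^\circ$ and $g^-$ have the same distribution, which is supported on at most $M$ prizes. Lemma~\ref{lem:key}, applied on a face of $\Delta$ with $M$ vertices, gives
\[
\E u(P^{g^\circ})-\E u(Q^{g^-})\le(2K(M)+39)\ep.
\]
The lotteries $P^{g^+}$ and $P^{g^\circ}$ have the form $x+\mu e_{i_M}$ and $x+\mu e_1$, where $x\in\R^n_+$, $\mu\ge0$ and $\E\mu=1/M$. Two applications of Lemma~\ref{lem:code} give $u(P^{g^+})-u(P^{g^\circ})\le\mu+4\ep$. Combining these inequalities proves \eqref{eq:domclaim}.

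Every nonzero vector in the cone of Lemma~\ref{lem:dual} moves mass upward. So that lemma gives an affine $\varphi$, with $\varphi(e_i)$ nondecreasing, such that $\norm{u-\varphi}_\infty\le(K(N)+23)\ep$.

Next we show that $\norm{u-\ell_0}_\infty\le(\log N+4)\ep$. If $n\le1/\ep$, this follows from \eqref{eq:known}. Otherwise cut $[0,1]$ into $M$ equal intervals, and group the prizes by the interval that contains $u(e_i)$. Let $p^+$ be obtained from $p$ by moving the mass of each group to its highest prize. By dominance and \eqref{eq:known},
\[
u(p)\le u(p^+)\le\ell_0(p^+)+(\log M+2)\ep\le\ell_0(p)+(\log N+4)\ep.
\]
Moving mass to the lowest prize of each group gives the lower estimate.

Finally, $u(e_i)$ is nondecreasing by dominance. Apply Lemma~\ref{lem:clip} with $\da=(B(N,\tau)+23)\ep$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The construction.}
Let $L\ge1$ be an integer such that $m=L2^{L-1}\le n-2$. Arrange the prizes $2,\dots,m+1$ in $L$ consecutive tables, indexed by $s=0,\dots,L-1$. Table $s$ has $2^s$ rows and $2^{L-1-s}$ columns, and is filled row by row. We measure the distance $\operatorname{dist}$ between two rows, or two columns, of a table cyclically. Consecutive prizes in a table then have rows at distance at most one, and columns at distance at most one.

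A \df{row code} is a finite nonempty list of pairs $(w_j,a^j)$, where $w_j>0$, $\sum_jw_j\le1$, and $a^j$ selects one row $a^j_s$ from each table $s$. Its cost vector $c\in\R^n$ is zero outside the tables, and assigns to every prize in row $a$ of table $s$ the number
\[
c(s,a)=\min\Big\{2L,\ \min_j\big[\log(1/w_j)+2\operatorname{dist}(a,a^j_s)\big]\Big\}.
\]
Let $\Phi(p)$ be the infimum of $c\cdot p$ over all row codes. Define $\Psi$ in the same way using columns. Set
\[
f=\Phi-\Psi,\qquad\gamma=\frac{L-1}2+\log L-7.
\]

\begin{lemma}\label{lem:example}
The function $f$ is continuous and $1$-affine, and $\norm{f}_\infty\le2L$. Moving mass $\mu$ from prize $i$ to prize $i+1$ changes $f$ by at most $4L\mu$, and by at most $4\mu$ if the two prizes are in the same table. There are random lotteries $P$ and $Q$, each of which always puts mass $1/L$ on every table, such that
\[
\E P=\E Q,\qquad f(P)\le-\gamma,\qquad f(Q)\ge\gamma.
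\]
\end{lemma}

\begin{proof}
As an infimum of linear functions, $\Phi$ is concave. Given two codes with costs $c$ and $c'$, join their lists and halve all weights. The new code has cost at most $\min(c,c')+1$ in every coordinate. Hence
\[
0\le\Phi(\la p+(1-\la)q)-\la\Phi(p)-(1-\la)\Phi(q)\le1.
\]
The same holds for $\Psi$, so $f$ is $1$-affine. Every cost lies in $[0,2L]$ and changes by at most $2$ between consecutive prizes in a table. This gives continuity, the bound on $\norm{f}_\infty$, and the claim about moving mass.

Fix a row code, with its weights ordered as $w_1\ge w_2\ge\cdots$ and padded with zeros. In table $s$, let $\omega(a')$ be the largest weight of an entry that selects row $a'$, or $0$ if there is none. Then
\[
2^{-c(s,a)/2}\le2^{-L}+\sum_{a'}\sqrt{\omega(a')}\,2^{-\operatorname{dist}(a,a')}.
\]
Different rows use different entries, and $\sum_a2^{-\operatorname{dist}(a,a')}\le3$. So
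\begin{equation}\label{eq:table}
2^{-s/2}\sum_a2^{-c(s,a)/2}\le2^{-L/2}+3\cdot2^{-s/2}\sum_{j\le2^s}\sqrt{w_j}.
\end{equation}
Draw $s$ uniformly, and then draw a row $a$ of table $s$ uniformly. Average \eqref{eq:table} over $s$, using $\sum_{s:\,2^s\ge j}2^{-s/2}\le(2+\sqrt2)/\sqrt j$. We get
\[
\E\,2^{(s-c(s,a))/2}\le2^{-L/2}+\frac{3(2+\sqrt2)}L\sum_{j\le2^{L-1}}\sqrt{\frac{w_j}j}\le\frac{7+3\sqrt2}{\sqrt L}<\sqrt{\frac{128}L}.
\]
The second inequality uses Cauchy--Schwarz and $\sum_{j\le2^{L-1}}1/j\le L$. By Jensen's inequality, $\E c(s,a)\ge\E s+\log L-7=\gamma$.

Thus $\Phi(p)\ge\gamma$ whenever $p$ puts mass $1/L$ on each table and divides it equally among the rows. The tables have the same list of column counts as of row counts, so the corresponding statement holds for $\Psi$.

Select one row of each table uniformly at random, and let $P$ spread mass $1/L$ evenly over each selected row. A code with a single entry of weight one shows that $\Phi(P)=0$, while $\Psi(P)\ge\gamma$. Define $Q$ by selecting columns instead, so that $\Psi(Q)=0$ and $\Phi(Q)\ge\gamma$. Both means are uniform on the $m$ prizes in the tables.
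\end{proof}

For $t\ge12$, let $L(t)$ be the largest $L$ with $12L2^{L-1}\le t$. If $L=L(t)$, then $t<24L2^L$. Hence $\log t\le6L$ and $2K(t)\le L+2\log L+\log144$. It follows that
\begin{equation}\label{eq:gamma}
\gamma\ge K(t)-12.
\end{equation}

The next lemma transfers lower bounds to other representations.

\begin{lemma}\label{lem:ordinal}
Suppose that the homogeneous extension $U$ of the calibrated utility satisfies $U(p+te_n+t'e_1)=u(p)+t$ for all $p\in\Delta$ and $t,t'\ge0$. Let $v$ be a normalized representation, let $\ell$ be affine, and let $\da=\norm{v-\ell}_\infty$. For any lotteries $p,q$, writing $D=u(q)-u(p)$, we have
\[
D+\ell(p)-\ell(q)\le2\da(1+2|D|).
\]
\end{lemma}

\begin{proof}
The lotteries
\[
\frac{p+D^+e_n+D^-e_1}{1+|D|}\quad\text{and}\quad\frac{q+D^-e_n+D^+e_1}{1+|D|}
\]
are indifferent, so their values under $\ell$ differ by at most $2\da$. With $\beta=\ell(e_n)-\ell(e_1)$, this gives $\ell(p)-\ell(q)+D\beta\le2\da(1+|D|)$. Now use $|\beta-1|\le2\da$.
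\end{proof}

\paragraph{Part 1.}
We may assume that $N\ge12$, since otherwise the bound is negative. Take $L=L(N)$, so that $12m\ep\le1$ and $m\le n-2$. By \eqref{eq:gamma}, we may also assume that $\gamma>0$.

Define $x\in\R^n$ as follows. Let $x_1=0$. For $2\le i\le m+1$, let $x_i-x_{i-1}$ be $4L\ep$ if $i$ is the first prize of a table, and $4\ep$ otherwise. Let $x_i=1$ for $i\ge m+2$. Since $4m+4L(L+1)\le12m$, we have $x_{m+2}-x_{m+1}\ge4L\ep$. Consider the preference represented by
\begin{equation}\label{eq:pref}
u(p)=x\cdot p+\ep f(p).
\end{equation}
The function $f$ depends only on the coordinates in the tables. Together with Lemma~\ref{lem:example}, this shows that moving mass from $i$ to $i+1$ never lowers $u$. A lottery can be turned into any lottery that dominates it by finitely many such moves, so dominance holds. Also $u(\pi_\al)=\al$. Thus Axioms 1--4 hold, $u$ is the calibrated utility, and Lemma~\ref{lem:ordinal} applies.

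Take $P$ and $Q$ from Lemma~\ref{lem:example}, independent of each other, and let $D=u(Q)-u(P)$. Then $\E D\ge2\gamma\ep$. Since $P$ and $Q$ put the same mass on each table,
\[
|D|\le4\ep2^{L-1}+4L\ep\le8\ep m/L\le1/L.
\]
Taking expectations in Lemma~\ref{lem:ordinal} cancels the terms in $\ell$ and leaves $\gamma\ep\le\da(1+2/L)$. As $\gamma\le L$, we conclude that $\da\ge(\gamma-2)\ep\ge(K(N)-14)\ep$.

\paragraph{Part 2.}
Assume that $n\ge12$, take $L=L(n)$, and assume again that $\gamma>0$. Let $T$ be the set of prizes in the tables. On the face spanned by $T$, let $\varphi$ be a best uniform affine approximation to $f$, and let $\rho$ be its error. Lemma~\ref{lem:example} gives $\rho\ge\gamma$.

Put $\eta=\min\{\ep,1/(2\rho)\}$. The function $1/2+\eta(f-\varphi)$ on this face is $\ep$-affine, with values in $[0,1]$. Let $G$ be its homogeneous extension, so that $|G(x+y)-G(x)-G(y)|\le\ep\norm{x+y}$. Then
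\[
u(p)=p_n+G(p_T)
\]
is the calibrated utility of a preference that satisfies Axioms 1--4. On the face, its distance to any affine function is at least $\eta\rho\ge\min\{\gamma\ep,1/2\}$. Apply \eqref{eq:gamma}.

\paragraph{Part 3.}
Assume that $N\ge12$, and let $L$ be the largest integer with $12\cdot2^{L-1}\le N$. Repeat the construction with the single table $s=L-1$, which has $m=2^{L-1}$ rows and one column, and with $f=\Phi$. Since $4m+8L\le12m$, formula \eqref{eq:pref} again defines a calibrated utility that satisfies Axioms 1--4 and dominance.

By Cauchy--Schwarz, the right side of \eqref{eq:table} is at most $4$. Jensen's inequality then gives $\Phi(p)\ge L-5\ge\log N-9$ for the uniform lottery $p$ on the table. Since $\Phi(e_i)=0$ for all $i$, we have $u-\ell_0=\ep\Phi$. Any $\ell$ that is $\tau$-anchored to $u$ is within $\tau\ep$ of $\ell_0$, and the claim follows.

\paragraph{Part 4.}
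Assume that $n\ge6$, and let $k=\lfloor(n-2)/2\rfloor\ge n/4$. We may also assume that $\tau\le\log k$. Choose disjoint sets $A,A'\subseteq\{2,\dots,n-1\}$ of size $k$. The homogeneous extension $\hat H$ of entropy satisfies $0\le\hat H(x+y)-\hat H(x)-\hat H(y)\le\norm{x+y}$. Since $\ep\log k\le1/2$, the function
\[
u(p)=p_n+\tfrac12\norm{p_{A\cup A'}}+\ep\hat H(p_A)-\ep\hat H(p_{A'})
\]
is the calibrated utility of a preference that satisfies Axioms 1--4.

Let $q$ be uniform on $A$, and $p$ uniform on $A'$. The prizes in $A\cup A'$ are all indifferent, so $|\ell(p)-\ell(q)|\le2\tau\ep$. Lemma~\ref{lem:ordinal}, with $D=2\ep\log k$, gives
\[
\frac{\da}{\ep}\ge\frac{\log k-\tau}{1+4\ep\log k}\ge\log k-\tau-4\ep(\log k)^2\ge\log n-\tau-5.
\]
The last step uses $4\ep(\log k)^2\le2(\log k)^2/k\le3$. \qed

\subsection{Proof of Corollary~\ref{cor:whitney}}

The upper bound follows from Lemmas~\ref{lem:key} and~\ref{lem:dual}. The lower bound is trivial for $n<12$. For $n\ge12$, take $L=L(n)$ in Lemma~\ref{lem:example}. For every affine $\ell$ we have $2\gamma\le\E f(Q)-\E f(P)\le2\norm{f-\ell}_\infty$, and \eqref{eq:gamma} finishes the proof. \qed

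\subsection{Proof of Theorem~\ref{thm:ind}}

Let $\Lambda(\theta)=e^\theta/(1+e^\theta)$, and let $\nu$ be the measure on $\R$ with distribution function $\Lambda$. Its density is symmetric and unimodal. So among intervals of length $h$, the interval $[-h/2,h/2]$ has the largest measure, namely $\tanh(h/4)$.

\begin{lemma}\label{lem:logistic}
Let $0<\ep<1$ and $S=[\theta,\theta+2h]$. If every subinterval of $S$ of length $h$ has measure less than $\ep$, then $\nu(S)<2\ep/(1+\ep^2)$.
\end{lemma}

\begin{proof}
Assume that $h>0$. Let $\rho=e^{h/2}$ and $\mu_0=\tanh(h/4)=(\rho-1)/(\rho+1)$. Note that $2t/(1+t^2)$ is strictly increasing on $[0,1]$. If $S$ contains $[-h/2,h/2]$, then $\mu_0<\ep$ and $\nu(S)\le\tanh(h/2)=2\mu_0/(1+\mu_0^2)$, as required.

Otherwise we may assume by symmetry that $\theta>-h/2$. Let $\mu$ and $\mu'$ be the measures of the left and right halves of $S$. Since $e^\theta>1/\rho$,
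\[
\frac{\mu'}{\mu}=\frac{\rho^2(1+e^\theta)}{1+\rho^4e^\theta}\le\frac{\rho}{\rho^2-\rho+1}\le\frac{2\rho}{\rho^2+1}=\frac{1-\mu_0^2}{1+\mu_0^2}.
\]
Hence $\nu(S)\le2\mu/(1+\mu_0^2)\le2\mu/(1+\mu^2)$, and $\mu<\ep$.
\end{proof}

\paragraph{Part 1.}
By Debreu's theorem, $\succeq$ has a continuous representation $V$. Taking $r=q$ in the axiom shows that indifference sets are convex. The restriction of $V$ to a segment is therefore a continuous function whose level sets are intervals, so it is monotone.

This restriction is in fact either constant or strictly monotone. Otherwise it is constant on a maximal subsegment $[p,q]$ with $p\ne q$, and the segment continues beyond one endpoint, say $p$. Fix $\al\in(\ep,1)$, and let $r=p+\eta(p-q)$ for a small $\eta>0$. Then $\al p+(1-\al)r$ is not indifferent to $p$. But if $\eta$ is small enough, $\al'q+(1-\al')r$ lies in $[p,q]$ for every $\al'\in(\al-\ep,1]$. This contradicts the axiom.

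It follows that $V$ attains its maximum and minimum at degenerate lotteries, and that Axioms 2 and 3 hold after relabeling. It also follows that $\{u=0\}$ and $\{u=1\}$ are faces of $\Delta$, so $u=\ell_0$ on these sets.

Fix $t\in(0,1)$. The sets $\{u>t\}$ and $\{u<t\}$ are convex, nonempty, disjoint and open in $\Delta$. So there is an affine function $A$ that is positive on the first and negative on the second. In particular, $A(p)=0$ implies $u(p)=t$. Conversely, suppose that $u(p)=t$ and $A(p)\ne0$. Then the segment from $p$ to one of $e_1,e_n$ contains a zero of $A$, and hence a second point of utility $t$. This contradicts strict monotonicity. Therefore
\[
\{u=t\}=\Delta\cap\{A=0\}.
\]

It suffices to bound $|\ell_0-t|$ at the extreme points of this polytope. An extreme point is either a degenerate lottery, where $\ell_0=t$, or a lottery $z=\al e_i+(1-\al)e_j$ with $u(e_i)>t>u(e_j)$. Consider the second case, and define the compact intervals
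\[
I=\{-\ln A(p):p\sim e_i\},\qquad I'=\{\ln(-A(q)):q\sim e_j\}.
\]
For $p\sim e_i$ and $q\sim e_j$, the unique mixture of $p$ and $q$ with utility $t$ gives $p$ the weight $\Lambda(-\ln A(p)+\ln(-A(q)))$. So $\ep$-independence implies that $\nu(I+\theta')<\ep$ for all $\theta'\in I'$, and that $\nu(\theta+I')<\ep$ for all $\theta\in I$. One of $I$ and $I'$ is at least half as long as $S=I+I'$. Hence Lemma~\ref{lem:logistic} applies to $S$.

Write $t=\al^*u(e_i)+(1-\al^*)u(e_j)$. The choice $(p,q)=(e_i,e_j)$ shows that $\al\in\Lambda(S)$, and the choice $(\pi_{u(e_i)},\pi_{u(e_j)})$ shows that $\al^*\in\Lambda(S)$. Thus
\[
|\ell_0(z)-t|\le|\al-\al^*|\le\nu(S)<\frac{2\ep}{1+\ep^2}.
\]
As $u-\ell_0$ is continuous and $\Delta$ is compact, the strict inequality holds for $\norm{u-\ell_0}_\infty$.

\paragraph{Part 2.}
It suffices to take $n=4$, since further prizes can be treated as copies of the worst one. Fix $0<\eta<\ep$ and let $\rho=(1+\eta)/(1-\eta)$. Consider the weighted utility
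\[
V(p)=\frac{\rho^2p_3+p_4}{W(p)},\qquad W(p)=\rho^2p_1+p_2+\rho^2p_3+p_4.
\]
If $p\sim q$ and $0<\al<1$, the indifference required by the axiom holds for the $\al'$ given by
\[
\frac{\al'}{1-\al'}W(q)=\frac{\al}{1-\al}W(p).
\]
Since $1\le W\le\rho^2$, the numbers $\Lambda^{-1}(\al)$ and $\Lambda^{-1}(\al')$ differ by at most $2\ln\rho$. So $|\al-\al'|\le\tanh(\frac12\ln\rho)=\eta$. For $\al\in\{0,1\}$ take $\al'=\al$. Thus $\ep$-independence holds.

Here $\ell_0(p)=p_3+p_4$. The lottery $p=(0,\rho^2,1,0)/(1+\rho^2)$ is indifferent to $(1,0,0,\rho^2)/(1+\rho^2)$, so
\[
u(p)-\ell_0(p)=\frac{\rho^2-1}{\rho^2+1}=\frac{2\eta}{1+\eta^2}.
\]
Now let $\eta$ tend to $\ep$.

\paragraph{Part 3.}
For $0<\eta<1/2$, let $u(p)=p_n+p_2/2+\eta p_2(1-p_2)$. This is the calibrated utility of a preference that satisfies Axioms 1--3, and $\norm{u-\ell_0}_\infty=\eta/4$. The lotteries $e_2$ and $\pi_{1/2}$ both have utility $1/2$, but their midpoint has utility $1/2+\eta/4$. So an indifference set is not convex, and $\ep'$-independence fails for every $\ep'$. \qed

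\begin{thebibliography}{99}

\bibitem[Braverman and Garg(2014)]{BG}
\textsc{Braverman, M. and A. Garg} (2014): ``Public vs private coin in bounded-round information,'' in \emph{Automata, Languages, and Programming (ICALP 2014)}, Springer, 502--513.

\bibitem[Brudnyi and Kalton(2000)]{BK}
\textsc{Brudnyi, Y.~A. and N.~J. Kalton} (2000): ``Polynomial approximation on convex subsets of $\R^n$,'' \emph{Constructive Approximation}, 16, 161--199.

\bibitem[Chambers and Echenique(2025)]{CE}
\textsc{Chambers, C.~P. and F. Echenique} (2025): ``Decision theory and the `almost implies near' phenomenon,'' arXiv:2502.07126.

\bibitem[Chew(1983)]{Chew}
\textsc{Chew, S.~H.} (1983): ``A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox,'' \emph{Econometrica}, 51, 1065--1092.

\bibitem[Cholewa(1984)]{Cholewa}
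\textsc{Cholewa, P.~W.} (1984): ``Remarks on the stability of functional equations,'' \emph{Aequationes Mathematicae}, 27, 76--86.

\bibitem[Dekel(1986)]{Dekel}
\textsc{Dekel, E.} (1986): ``An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom,'' \emph{Journal of Economic Theory}, 40, 304--318.

\bibitem[Dilworth et~al.(1999)]{DHR99}
\textsc{Dilworth, S.~J., R. Howard, and J.~W. Roberts} (1999): ``Extremal approximately convex functions and estimating the size of convex hulls,'' \emph{Advances in Mathematics}, 148, 1--43.

\bibitem[Dilworth et~al.(2002)]{DHR02}
\textsc{Dilworth, S.~J., R. Howard, and J.~W. Roberts} (2002): ``Extremal approximately convex functions and the best constants in a theorem of Hyers and Ulam,'' \emph{Advances in Mathematics}, 172, 1--14.

\bibitem[Echenique et~al.(2023)]{EIS}
\textsc{Echenique, F., T. Imai, and K. Saito} (2023): ``Approximate expected utility rationalization,'' \emph{Journal of the European Economic Association}, 21, 1821--1864.

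\bibitem[Hyers and Ulam(1952)]{HU}
\textsc{Hyers, D.~H. and S.~M. Ulam} (1952): ``Approximately convex functions,'' \emph{Proceedings of the American Mathematical Society}, 3, 821--828.

\bibitem[Kalton(1978)]{Kalton}
\textsc{Kalton, N.~J.} (1978): ``The three space problem for locally bounded $F$-spaces,'' \emph{Compositio Mathematica}, 37, 243--276.

\bibitem[Knuth and Yao(1976)]{KY}
\textsc{Knuth, D.~E. and A.~C. Yao} (1976): ``The complexity of nonuniform random number generation,'' in \emph{Algorithms and Complexity: New Directions and Recent Results}, ed. by J.~F. Traub, Academic Press, 357--428.

\bibitem[Laczkovich(1999)]{Laczkovich}
\textsc{Laczkovich, M.} (1999): ``The local stability of convexity, affinity and of the Jensen equation,'' \emph{Aequationes Mathematicae}, 58, 135--142.

\bibitem[Li and El~Gamal(2018)]{LEG}
\textsc{Li, C.~T. and A. El~Gamal} (2018): ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Transactions on Information Theory}, 64, 6967--6978.

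\end{thebibliography}

\end{document}
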